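# Stationary Bogomolny Equations and Regular Solutions for Einstein-Yang-Mills-σ Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Bogomolny equations of Braden and Varela for the Einstein-Yang-Mills-σ model to stationary spacetimes with electric fields. The field equations again hold exactly when the conformally scaled three-metric is flat. We then determine for which compact gauge algebras the static equations have regular solutions besides those of Majumdar and Papapetrou. For $su(2)$ and for abelian algebras there are none, with no symmetry assumed and arbitrary isolated singularities allowed. For every other compact algebra there are smooth, asymptotically flat monopoles, with or without a dilaton, and without a dilaton there are also extreme black holes with non-abelian hair. Within a spherically symmetric family we prove uniqueness, find the exact range of existence, and give the limiting solution in closed form.

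## 1 Introduction

First order equations for gravitating monopoles usually require the non-minimal couplings of supergravity. One exception is Einstein-Yang-Mills theory minimally coupled to an adjoint scalar $n$ of unit length (the EYM-σ model), at the critical coupling $4\pi G=1$. This paper enlarges the Bogomolny equations of that model and decides when they have regular non-abelian solutions.

Comtet, Forgács and Horváthy [1] found such equations on fixed static backgrounds, and Balakrishna and Wali [2] coupled them to gravity. Braden and Varela [3], building on further work of Forgács *et al.*, treated a general static, purely magnetic field. With $H=|g_{00}|^{-1/2}$ their equations read

$$*F=n\,dH-H\,Dn,\qquad ds^2=-H^{-2}dt^2+H^2h. \tag{1}$$

They showed that the field equations then hold if and only if $h$ is flat, and that a dilaton leaves the first equation unchanged. The solutions with $Dn=0$ are the Majumdar-Papapetrou (MP) solutions. The $su(2)$ solutions with $Dn\neq0$ that they studied were singular, and they suspected that this is always so. They left open the stationary case, higher winding numbers and larger gauge groups.

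Later work on this model has, as far as we know, been confined to spherically symmetric $su(2)$ fields. The review of Volkov and Gal'tsov [4] records that all such solutions except the extreme Reissner-Nordström one have naked singularities. Cornell *et al.* [5] studied dyons numerically, using a different first order ansatz. Regular Bogomolny monopoles and hairy extreme black holes are known in supergravity [6, 7, 8], where the couplings are non-minimal. For minimal coupling, Gibbons [9] showed that no static monopole obeys the unmodified equation $B=D\phi$.

In section two we derive Bogomolny equations for stationary fields with electric charge and prove the corresponding flatness theorem. In section three we show that for $su(2)$ and for abelian algebras every solution of (1) with only isolated singularities is MP. This gives a precise form of the suspicion in [3] and covers all winding numbers. Section four shows that the conclusion fails for every other compact algebra, by constructing regular monopoles and hairy black holes. Section five adds the dilaton, and an appendix treats the radial equations at the origin.

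## 2 The Bogomolny Equations

Let the gauge group be compact, with Lie algebra $\mathfrak g$ and positive invariant inner product $\langle\,,\rangle$. With $4\pi G=1$ and $|n|=1$ the action is

$$S=\int d^4x\sqrt{|g|}\Big[\tfrac14R-\tfrac14\langle \mathbb F_{\mu\nu},\mathbb F^{\mu\nu}\rangle-\tfrac12\langle \mathbb D_\mu n,\mathbb D^\mu n\rangle\Big]. \tag{2}$$

A general stationary configuration may be written

$$ds^2=-e^{2u}(dt+\omega)^2+e^{-2u}h,\qquad \mathbb A=\chi\,(dt+\omega)+A ,$$

where $h,u,\omega,\chi,A,n$ are fields on a connected, oriented three-manifold. From now on norms, $*$ and $\Delta$ refer to $h$, while $D$ and $F$ refer to $A$. Put $w=*d\omega$ and $b=*F+\chi w$. Since

$$\mathbb F=D\chi\wedge(dt+\omega)+F+\chi\,d\omega,\qquad \mathbb Dn=Dn+[\chi,n](dt+\omega),$$

the usual reduction of (2) gives $\int L\sqrt h\,d^3x$ up to a surface term, with

$$L=\tfrac14R(h)-\tfrac12|du|^2+\tfrac18e^{4u}|w|^2+\tfrac12e^{-2u}|D\chi|^2-\tfrac12e^{2u}|b|^2-\tfrac12|Dn|^2+\tfrac12e^{-4u}|[\chi,n]|^2 . \tag{3}$$

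Our variables parameterise every component of the four-dimensional fields. The field equations are therefore the Euler-Lagrange equations of (3).

Following [3], we complete squares. Introduce a function $\beta$ and set

$$\chi=e^u\sin\beta\;n,\qquad \psi=e^u\cos\beta\;n. \tag{4}$$

Because $\langle n,Dn\rangle=0$,

$$e^{-2u}\big(|D\psi|^2+|D\chi|^2\big)=|du|^2+|d\beta|^2+|Dn|^2,$$

$$\langle\chi,D\psi\rangle=\tfrac14d\big(e^{2u}\sin2\beta\big)-\tfrac12e^{2u}d\beta .$$

The second identity, the Bianchi identity and $\operatorname{div}w=0$ show that $\langle b,D\psi\rangle$ equals $-\frac12e^{2u}w\cdot d\beta$ plus a divergence. So on configurations of the form (4), and up to a divergence,

$$L=\tfrac14R(h)-\tfrac12\big|e^ub+e^{-u}D\psi\big|^2+\tfrac12\big|d\beta-\tfrac12e^{2u}w\big|^2. \tag{5}$$

Write $H+iJ=e^{-u+i\beta}$. The two squares vanish precisely when

$$\begin{aligned} *F&=n\,dH-H\,Dn, & *d\omega&=2(H\,dJ-J\,dH),\\ e^{-2u}&=H^2+J^2, & \chi&=\frac{J\,n}{H^2+J^2}. \end{aligned} \tag{6}$$

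These are the stationary Bogomolny equations. For $J=0$ and $\omega=0$ they reduce to (1). We assume throughout that $H\not\equiv0$.

Take the covariant divergence of the first equation. This gives $n\Delta H=HD^2n$, whose component along $n$ is $\Delta H+|Dn|^2H=0$. By unique continuation, $H\ne0$ on a dense set. The divergence of the second equation gives $H\Delta J=J\Delta H$. Hence, everywhere,

$$\Delta H+|Dn|^2H=0,\qquad D^2n+|Dn|^2n=0,\qquad \Delta J+|Dn|^2J=0. \tag{7}$$

Since (4) restricts $\chi$, Gauss's law has to be checked separately. Vary $\chi$ alone in (3), and use $[\chi,n]=0$ and $b=-e^{-2u}D\psi$. The resulting equation is

$$D\cdot\big(e^{-2u}D\chi-\psi\,w\big)=0 .$$

On inserting (4) and $w=2e^{-2u}d\beta$, the bracket becomes $J\,Dn-n\,dJ$. Its divergence vanishes by (7).

Any variation of the fields is the sum of a variation of $\chi$ alone and one that preserves (4) with $\beta$ fixed. We have just seen that the first kind leaves the action stationary. Under the second kind only the term $\frac14R(h)$ in (5) contributes, because both squares vanish. The remaining field equations thus say that the Einstein tensor of $h$ is zero, which in three dimensions means that $h$ is flat. We have shown:

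**Result 1.** *For any compact gauge group, a solution of (6) with $H\not\equiv0$ satisfies all the EYM-σ field equations if and only if $h$ is flat.*

Conversely, take a solution of the first equation of (6) on flat space, and any solution $J$ of the linear equation in (7) with $H^2+J^2>0$. Then $\omega$ exists locally and we obtain a stationary solution. For $Dn=0$ these are the Israel-Wilson-Perjés metrics [10], and in general the metric has the form that Tod found for charged dust [11]. A similar division into a nonlinear and a linear problem occurs in $N=2$ supergravity [7].

## 3 Solutions

We first study the static equation (1) on $\mathbb R^3\setminus\mathcal P$, where $\mathcal P$ is a closed discrete set, possibly empty or infinite. The fields are smooth there and $H>0$. Nothing is assumed about their behaviour at $\mathcal P$ or at infinity.

### 3.1 General Properties

By (7), $H$ is superharmonic. We use two classical facts [12]. A positive superharmonic function extends superharmonically across a discrete set, and on $\mathbb R^3$ it is a non-negative constant plus the Newtonian potential of its Riesz measure. With $\mu=H|Dn|^2$ this gives

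$$H(x)=H_0+\sum_{a\in\mathcal P}\frac{m_a}{|x-a|}+\frac1{4\pi}\int\frac{\mu(x')\,d^3x'}{|x-x'|},\qquad H_0,\ m_a\geq0. \tag{8}$$

It follows that:

- $\mu$ is locally integrable on all of $\mathbb R^3$;
- the flux of $dH$ out of a shrinking sphere about $a$ tends to $-4\pi m_a$;
- $H\ge m_a/|x-a|$, and $H\geq \text{const}/|x|>0$ for large $|x|$.

The positivity of $H$ also limits the size of $Dn$, by a familiar argument [13]. Integrating the identity

$$|d\eta|^2-|Dn|^2\eta^2=H^2|d(\eta/H)|^2+\operatorname{div}(\eta^2dH/H)$$

gives

$$\int|Dn|^2\eta^2\le\int|d\eta|^2 \tag{9}$$

for Lipschitz $\eta$ with compact support in $\mathbb R^3\setminus\mathcal P$. Cutting $\eta$ off within a distance $\epsilon$ of a point changes the right side by $O(\epsilon)$. So (9) holds for all compactly supported Lipschitz $\eta$ on $\mathbb R^3$.

Let $E(r)$ be the integral of $|Dn|^2$ over the sphere of radius $r$ about a fixed centre. The choice $\eta=r^{-1/2}\xi(\ln r)$ turns (9) into

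$$\int E\,\xi^2\,d\ln r\le\int(\pi\xi^2+4\pi\xi'^2)\,d\ln r .$$

We may take $\xi$ to vary arbitrarily slowly, with support at arbitrarily small or large $r$. Using only spheres that miss $\mathcal P$, we conclude that

$$\liminf_{r\to0}E(r)\le\pi,\qquad \liminf_{r\to\infty}E(r)\le\pi. \tag{10}$$

### 3.2 $su(2)$ Solutions

Let $[T_a,T_b]=\epsilon_{abc}T_c$ and $\ell=|T_3|$. Multiplying the inner product by $\ell^{-2}$, $n$ by $\ell$ and $H$ by $\ell^{-1}$ preserves the first equation of (1). Here and in section four we therefore set $\ell=1$. Lengths and masses are restored by a factor $\ell$.

Define the two-form $\Omega(X,Y)=\langle n,[D_Xn,D_Yn]\rangle$. On an orthonormal pair it is bounded by $\frac12|Dn|^2$. The 't Hooft tensor [14]

$$\mathcal F=\langle n,F\rangle-\Omega$$

is, up to sign, the curvature of the oriented plane bundle $n^\perp$. It is therefore closed, with periods in $2\pi\mathbb Z$. By (1), $\langle n,F\rangle=*dH$, and so

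$$*dH=\mathcal F+\Omega,\qquad d\Omega=-\mu\,\mathrm{vol}. \tag{11}$$

Let $\Phi(r)$ be the integral of $\Omega$ over a sphere of radius $r$, so that $|\Phi(r)|\le\frac12E(r)$. For spheres about a point $a\in\mathcal P$, the local integrability of $\mu$ shows that $\Phi(r)$ has a limit $\Phi_a$ as $r\to0$. We claim that $\Phi_a=0$.

- If $m_a>0$, then $m_a\int_0E(r)\,dr/r$ is bounded by the integral of $\mu$ near $a$, and so is finite. Hence $E(r)\to0$ along a sequence of radii, and $\Phi_a=0$.
- If $m_a=0$, the flux of $dH$ tends to zero, and (11) gives $\Phi_a\in2\pi\mathbb Z$. But (10) gives $|\Phi_a|\le\pi/2$, so again $\Phi_a=0$.

Now apply Stokes' theorem to a large ball whose boundary misses $\mathcal P$. The punctures contribute nothing, so

$$\int_{|x|<R}\mu=-\Phi(R)\le\tfrac12E(R). \tag{12}$$

By (10), $\int_{\mathbb R^3}\mu\le\pi/2$. Since $H\geq\text{const}/r$ at large $r$, this makes $\int^\infty E(r)\,dr/r$ finite. So $E(R)\to0$ along a sequence, and (12) gives $\mu=0$. That is, $Dn=0$.

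The form $\Omega$ also excludes other spatial topologies. Suppose that the spatial metric $H^2h$ is complete, with one asymptotically flat end on which $H\to1$ and the flux of $dH$ tends to $-4\pi m$. Suppose that all other ends are horizons, in the sense that $H\to\infty$ along them. For a regular value $C>1$ of $H$,

$$\int_{H<C}\mu=4\pi m-\oint_{H=C}|dH|\le4\pi m ,$$

so $\mu$ is integrable. Completeness provides compactly supported cutoffs $\eta_k\to1$, with values in $[0,1]$, such that $|d\eta_k|\le H/k$. Then

$$\int\eta_k\,\mu=\int d\eta_k\wedge\Omega\le\frac1{2k}\int\mu\longrightarrow0,$$

and once more $Dn=0$.

### 3.3 Abelian Solutions

If $\mathfrak g$ is abelian then $D=d$, and by (7) $n$ is a harmonic map into a sphere. We adapt the estimates used for stable harmonic maps [15]. Put $U=|dn|^2$. Bochner's formula gives

$$\tfrac12\Delta U=|\nabla dn|^2-U^2+\sum_{ij}\langle\partial_in,\partial_jn\rangle^2\ge|\nabla dn|^2-\tfrac23U^2 .$$

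Each component of $\nabla dn$ is a symmetric, trace-free $3\times3$ matrix, and so $|dU|^2\le\frac83U|\nabla dn|^2$. For $f=(U+\epsilon)^{1/4}$ these two inequalities give $\Delta f\ge-\frac13Uf$.

Insert $\eta f$ in (9), with $\eta$ supported away from $\mathcal P$:

$$\int Uf^2\eta^2\le\int\big(f^2|d\eta|^2-\eta^2f\Delta f\big)\le\int\big(f^2|d\eta|^2+\tfrac13Uf^2\eta^2\big).$$

Let $\epsilon\to0$, put $\eta=\zeta^{3/2}$ with $\zeta\ge0$, and apply Hölder's inequality. We find

$$\int U^{3/2}\zeta^3\le\text{const}\int|d\zeta|^3 .$$

Choose $\zeta$ to cut off linearly in $\ln r$, first near infinity and then near the finitely many punctures left in its support. The right side can be made arbitrarily small while $\zeta=1$ on any given compact subset of $\mathbb R^3\setminus\mathcal P$. Hence $dn=0$.

In view of (8), the last two subsections establish the following.

**Result 2.** *Let $\mathfrak g$ be $su(2)$ or abelian. Every solution of (1) with $H>0$ on the complement of a closed discrete set $\mathcal P\subset\mathbb R^3$ has $Dn=0$ and*

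$$H=H_0+\sum_{a\in\mathcal P}\frac{m_a}{|x-a|}.$$

*For $su(2)$, $Dn=0$ also holds on any complete, asymptotically flat slice whose other ends are horizons.*

In particular, the $su(2)$ ansätze of [3] contain no such solution with $Dn\ne0$, whatever the winding number.

### 3.4 Stationary Solutions

An argument like that of Hartle and Hawking [16] extends this to (6). Let $\mathcal P$ be finite and let $\omega$ be globally defined on $\mathbb R^3\setminus\mathcal P$, so that there are no NUT charges. Suppose that $H+iJ=z_\infty+O(1/r)$ at infinity and $H+iJ=z_a/r+O(1)$ near each $a$. Here the $z$'s are nonzero and the estimates may be differentiated once.

The phase $\beta$ is single valued, because $\mathbb R^3\setminus\mathcal P$ is simply connected, and

$$d(\beta\,d\omega)=2(H^2+J^2)|d\beta|^2\,\mathrm{vol}.$$

Since $\oint d\omega=0$ on each boundary sphere, we may subtract from $\beta$ its limiting value there. The boundary terms are then $O(r)$ at a puncture and $O(1/r)$ at infinity. So $\beta$ is constant and $d\omega=0$.

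After changing the signs of $n,H,J$ if necessary, $H>0$. For $su(2)$ and abelian algebras, Result 2 now shows that these stationary solutions are dyonic MP solutions.

## 4 Solutions for Larger Gauge Groups

### 4.1 The Radial Equations

The remaining compact algebras are the non-abelian ones of rank at least two. Each contains an $su(2)$ subalgebra together with a unit vector $Z$ commuting with it. For example, take the $su(2)$ of a root $\alpha$, and take $Z$ in the kernel of $\alpha$ in the Cartan subalgebra. The field $n$ can then avoid a singularity at the origin by pointing along $Z$.

Put $N=x^aT_a/r$ and

$$n=\cos\theta(r)\,Z+\sin\theta(r)\,N,\qquad A=-(1-K(r))[N,dN]+Z\,a_q . \tag{13}$$

Here $a_q$ is a Dirac potential with $*da_q=-q\,dr/r^2$, where $q\ge0$ and $\exp(4\pi qZ)=1$. The value $q=0$ is always allowed. Positive values are allowed when $Z$ generates a circle, which can be arranged within $\ker\alpha$. One finds

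$$Dn=(\cos\theta\,N-\sin\theta\,Z)\,d\theta+K\sin\theta\,dN,$$

$$*F=K'dN-\big[qZ+(1-K^2)N\big]\,dr/r^2 .$$

Equation (1) thus becomes

$$\begin{aligned}K'&=-HK\sin\theta,\\ r^2H'&=-q\cos\theta-(1-K^2)\sin\theta,\\ r^2H\theta'&=W:=(1-K^2)\cos\theta-q\sin\theta .\end{aligned} \tag{14}$$

For $q=0$ the ratio $H/\cos\theta$ is constant, and (14) is of the type studied in flat space as a generalised BPS monopole [17].

With $\rho=rH$ and $p=r^2\theta'$, equations (7) read

$$p'=K^2\sin2\theta,\qquad \rho''=-\rho\,\big(\theta'^2+2K^2r^{-2}\sin^2\theta\big). \tag{15}$$

Call a solution *regular* if $K$, $\theta/r$ and $\rho$ are $C^1$ up to $r=0$, with $K(0)=1$ and $\theta'(0)>0$. The second equation of (14) then forces $\rho(0)=q$. A rescaling of coordinates, $r\to\lambda r$ and $H\to H/\lambda$, lets us set $\theta'(0)=1$.

The appendix shows that there is exactly one regular solution for each value of $c=\rho'(0)$, where we take $c>0$ if $q=0$. It depends continuously on $c$ and is analytic at $r=0$. In terms of $v=r\theta'$ its expansion is

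$$\begin{aligned}v&=\theta-q\theta^2-\big(\tfrac4{15}+\tfrac25c\big)\theta^3+O(\theta^4),\\ \ln K&=-q\theta-\tfrac12(c+q^2)\theta^2+O(\theta^3).\end{aligned} \tag{16}$$

We also define $m_*=\sqrt{1+q^2}$, and $\theta_*\in(0,\pi/2]$ by $\cot\theta_*=q$.

### 4.2 An Exact Solution

Define $S(r)>0$ and $\theta(r)$ by the first of the following equations, and set

$$Se^{i\theta}=1+(q+i)r,\qquad K=\frac1S,\qquad H=\frac{S'}r. \tag{17}$$

Then

$$\sin\theta=\frac rS,\qquad \theta'=\frac1{S^{2}},\qquad S'=\frac{q+(1+q^2)r}{S},\qquad S''=\frac1{S^{3}},$$

and direct substitution shows that (14) holds. This is the regular solution with $c=1$. As functions of $\theta\in(0,\theta_*)$ its fields are

$$K_*=\cos\theta-q\sin\theta,\qquad v_*=K_*\sin\theta,\qquad \rho_*=q\cos\theta+\sin\theta. \tag{18}$$

For $q=0$ it is simply

$$ds^2=-(1+r^2)\,dt^2+\frac{d\mathbf x\cdot d\mathbf x}{1+r^2},\qquad n=\frac{Z+x^aT_a}{\sqrt{1+r^2}},\qquad K=\frac1{\sqrt{1+r^2}} .$$

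As $r\to\infty$ we have $\rho\to m_*$, so (17) approaches $AdS_2\times S^2$. It is an explicit counterpart of the interior solutions found numerically for critical gravitating monopoles [18]. We shall use it as a barrier.

### 4.3 Existence and Uniqueness

Consider a regular solution on the largest interval $(0,r_c)$ on which $H>0$. As long as $0<\theta\le\theta_*$, (15) shows that $p$ is positive and increasing, so $W=pH>0$. But $W\le0$ at $\theta=\theta_*$. Hence $\theta$ increases to a limit $\Theta(c)\le\theta_*$ without reaching $\theta_*$. Moreover $0<K<1$ and $H$ decreases.

By (15) nothing can blow up at finite $r$. So either $r_c=\infty$ or $H$ vanishes at $r_c$. If $r_c=\infty$, the monotonicity of $p$ gives

$$v=\frac pr\le\int_r^\infty\frac{p(x)}{x^2}\,dx=\Theta-\theta\longrightarrow0 . \tag{19}$$

We call the solution *asymptotically flat* if $r_c=\infty$ and $H$ has a positive limit.

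**Ordering of solutions.** Take $\theta$ as the independent variable. Since $W=v\rho$, equations (14) and (15) give the closed system

$$\frac{dv}{d\theta}=\frac{K^2\sin2\theta}{v}-1,\qquad \frac{d\ln K}{d\theta}=-\frac{W\sin\theta}{v^2}. \tag{20}$$

The first right side is strictly increasing in $K$. The second is strictly increasing in $v$, because $W>0$. We claim that

$$c_1>c_2\quad\Longrightarrow\quad v_1<v_2\ \text{ and }\ K_1<K_2\quad\text{for }0<\theta<\min\big(\Theta(c_1),\Theta(c_2)\big). \tag{21}$$

By (16) this holds for small $\theta$. At a first point of failure the two differences cannot both vanish, by uniqueness for (20). If only one vanishes, (20) shows that it is strictly increasing there, which is impossible for a positive function reaching zero. This proves (21).

We also need a quantitative version. For $\delta=v_2-v_1$, (20) and (21) give

$$\frac{d\delta}{d\theta}\ge-\frac{K_1^2\sin2\theta}{v_1^2}\,\delta=-\delta\,\frac{d\ln p_1}{d\theta},$$

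and so

$$p_1\,(v_2-v_1)\ \text{ is a non-decreasing function of }\theta. \tag{22}$$

**Solutions with $c>1$ are asymptotically flat.** Comparison with (18) gives $K<K_*$ and $v<v_*$. Since $W$ decreases with $K$, it follows that $\rho=W/v>\rho_*$. So $H$ cannot vanish, and $r_c=\infty$.

Suppose that $\Theta=\theta_*$. Then $\rho_*\sin\theta\to1$, and the first equation of (14) gives $K=O(r^{-3/4})$. By (15), $p$ is bounded. By (22), $v_*-v$ then stays above a positive constant as $\theta\to\theta_*$. This contradicts $v_*\to0$, and so $\Theta<\theta_*$.

Since $\rho\sin\theta$ is bounded away from zero at large $r$, we have $K\to0$. Hence $W\to\cos\Theta-q\sin\Theta>0$, and (19) gives $\rho=W/v\to\infty$.

Now $r^2H'\ge-m_*$, so $H-m_*/r$ is non-decreasing. Whenever $\rho(R)>m_*$ we therefore have

$$H(r)\ge\frac{\rho(R)-m_*}{R}\quad(r\ge R),\qquad 0<\Theta-\theta(R)\le\frac1{\rho(R)-m_*}. \tag{23}$$

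The second bound follows from the first and $r^2\theta'=W/H\le1/H$. Thus $H$ has a positive limit, $p$ is bounded, and $K$ decays exponentially.

**Solutions with $c\le1$ are not.** For $c=1$ we have $H\to0$. Suppose that a solution with $c<1$ were asymptotically flat. Then $v>v_*$ by (21), and (19) forces $\Theta=\theta_*$. It follows that $W\le\cos\theta-q\sin\theta\to0$. But $W=pH$ is bounded away from zero at large $r$, a contradiction.

**The range of $\Theta$.** We show that $\Theta$ maps $(1,\infty)$ bijectively onto $(0,\theta_*)$.

First, $\Theta$ is strictly decreasing. If $c_1>c_2>1$, then (22) and the boundedness of $p_1$ keep $v_2$ away from zero at the upper end of the common interval. By (19), that end is not $\Theta(c_2)$, and so $\Theta(c_1)<\Theta(c_2)$.

Second, $\Theta$ is continuous. Indeed $\theta(R)$ and $\rho(R)$ are continuous in $c$, and the error in (23) is arbitrarily small for large $R$.

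Third, as $c\downarrow1$, continuous dependence gives $\liminf\Theta\ge\arg(1+(q+i)R)$ for every $R$. Hence $\Theta\to\theta_*$.

Finally, let $c\to\infty$. For $y=\theta/r$, (15) gives $(r^4y')'=r(K^2\sin2\theta-2\theta)\le0$. So $\theta\le r$ and $0<\theta'\le1$, and therefore $-3\rho\le\rho''\le0$. This yields first $\rho\le q+cr$ and then

$$\rho\ge cr-\tfrac32qr^2-\tfrac12cr^3 .$$

Taking $R=c^{-1/2}$ in (23), we find $\Theta=O(c^{-1/2})\to0$.

**The spacetimes.** Write $\theta_\infty=\Theta(c)$ and rescale so that $H\to1$. By (14),

$$H=1+\frac mr+O(r^{-2}),\qquad m=q\cos\theta_\infty+\sin\theta_\infty=m_*\cos(\theta_*-\theta_\infty),$$

and the mass is $M=4\pi m$.

For $q=0$ the fields are smooth on $\mathbb R^3$, as shown in the appendix, and $H$ lies between positive constants. Conservation of energy then bounds the coordinate velocity of each geodesic, so the spacetime is geodesically complete.

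For $q>0$, the advanced time $\tau=t+\int H^2dr$ gives

$$ds^2=-\frac{r^2}{\rho^2}\,d\tau^2+2\,d\tau\,dr+\rho^2\,d\Omega_2^2 ,$$

where $d\Omega_2^2$ is the unit round metric. The metric and the fields (13) are analytic across $r=0$, which is a degenerate horizon of area $4\pi q^2$. To summarise:

**Result 3.** *For each allowed $q\geq0$, equations (14) have a regular solution with $H\to1$ and $\theta\to\theta_\infty$ if and only if $0<\theta_\infty<\theta_*$, and this solution is unique. It has $Dn\ne0$ at every $r>0$, and mass*

$$M=4\pi(q\cos\theta_\infty+\sin\theta_\infty).$$

*For $q=0$ it is a smooth, geodesically complete monopole. For $q>0$ it is an extreme black hole with non-abelian hair and an analytic horizon.*

These solutions are strictly lighter than the extreme Reissner-Nordström black hole with the same total charge, whose mass is $4\pi m_*$.

If $\mathfrak g$ is simple of rank at least two, a smooth monopole exists in every vacuum $n_\infty$. To see this, choose a Cartan subalgebra containing $n_\infty$. Some root is neither parallel nor orthogonal to $n_\infty$, since otherwise the root system would be reducible. Using that root, we can write $n_\infty=\cos\theta_\infty Z+\sin\theta_\infty T_3$ with $0<\theta_\infty<\pi/2$.

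Result 1 supplies stationary versions. By (7), $J=\lambda H+\lambda'\cos\theta$ solves the linear equation for any constants $\lambda,\lambda'$, and then $*d\omega=2\lambda'q\,dr/r^2$. Taking $\lambda'=0$ gives dyons. Taking $\lambda'q\ne0$ gives non-static, non-abelian solutions with NUT charge.

### 4.4 The Range Without Spherical Symmetry

For $\mathfrak g=\mathbb RZ\oplus su(2)$, the range in Result 3 cannot be enlarged by giving up symmetry. Consider any solution as in section three, with $\mathcal P$ finite. Suppose that, uniformly at infinity,

$$H\to1,\qquad n-(\cos\theta_\infty Z+\sin\theta_\infty\hat N)\to0,\qquad r^2*F+(qZ+k\hat N)\,dr\to0 .$$

Here $\hat N$ is a unit $su(2)$ field, $q\ge0$ and $0\le\theta_\infty\le\pi/2$.

Put $n_0=\langle Z,n\rangle$. By (7), $\Delta n_0=-|Dn|^2n_0$, so $X=n_0/H$ satisfies $\operatorname{div}(H^2dX)=0$. For $\epsilon>0$ the function $Y=\min(X+\epsilon,0)$ has bounded support, and $H|Y|\le1$. Test the equation against $\eta^2Y$, where $\eta$ vanishes near $\mathcal P$ and equals one outside a small neighbourhood of it. This gives

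$$\int H^2\eta^2|dY|^2\le4\int|d\eta|^2 .$$

The right side tends to zero as the neighbourhood shrinks. So $Y=0$, and hence $n_0\ge0$.

If $n_0\equiv0$, the solution lies in $su(2)$ and Result 2 gives $Dn=0$. Otherwise $n_0$ is positive and superharmonic, and if $Dn\not\equiv0$ its flux at infinity is strictly negative. On the other hand, the components of (1) along $n$ and $Z$ give

$$r^2\partial_rn_0\to q-(q\cos\theta_\infty+k\sin\theta_\infty)\cos\theta_\infty .$$

Therefore $q\sin^2\theta_\infty<k\sin\theta_\infty\cos\theta_\infty$. Combining this with Result 3, we obtain:

**Result 4.** *For $\mathfrak g=u(1)\oplus su(2)$, a solution with the above asymptotics and $Dn\not\equiv0$ requires $0<\theta_\infty<\pi/2$ and $q\tan\theta_\infty<k$. For $k=1$ and each allowed $q$, these conditions are also sufficient.*

## 5 Inclusion of a Dilaton

Replace $R$ by $R-\frac12(\partial\varphi)^2$ in the Einstein-Hilbert term, and multiply the Yang-Mills term by $e^{\gamma\varphi}$. It is shown in [3] that when $4\pi G(1+\gamma^2)=1$, any solution of the first equation of (1) with $h$ flat solves this theory, with

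$$ds^2=-V^2dt^2+V^{-2}h,\qquad V=H^{-1/(1+\gamma^2)},\qquad \varphi=2\gamma\ln V .$$

Results 2 and 4 concern only that equation, and so hold for every $\gamma$. (In the second part of Result 2, $H$ is bounded below by a positive constant, so completeness of $V^{-2}h$ implies that of $H^2h$.)

The monopoles with $q=0$ remain smooth and complete for every $\gamma$, with mass $4\pi\sin\theta_\infty$. For $q>0$ and $\gamma\ne0$ the dilaton diverges at $r=0$, as it does for the abelian solutions.

## 6 Discussion

The flatness theorem of [3] holds for stationary fields with electric charge. Results 2 and 3 also give a complete answer to the question of which gauge algebras allow regular hair:

*The static Bogomolny equations have a solution with $Dn\not\equiv0$, smooth on $\mathbb R^3$ apart from isolated points, if and only if $\mathfrak g$ is non-abelian and of rank at least two. In that case they have a smooth, asymptotically flat solution without horizon.*

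The singularities found in earlier work are therefore unavoidable for $su(2)$, but they are not a feature of the model in general.

Several questions remain. For $su(2)$ we have proved that a solution with $Dn\not\equiv0$ cannot be continued in either of the ways described in Result 2. We have not described how it breaks down. The stationary equations were obtained only for vanishing dilaton, and the uniqueness in Result 3 is within the ansatz (13). We have not addressed stability or the existence of hairy solutions with several horizons.

## Appendix: Remarks on the Origin

Put $y=\theta/r$ and $s=\sin(ry)/r$. For a regular solution, the first equation of (14) and the two equations (15) are equivalent to

$$K'=-\rho Ks,\qquad \rho''=-\rho\big[(y+ry')^2+2K^2s^2\big],\qquad y'(r)=\int_0^1x^3g(xr)\,dx,$$

where

$$g=\frac{K^2-1}{r}\,\frac{\sin2ry}{r}+\frac{\sin2ry-2ry}{r^2},\qquad \frac{K(r)^2-1}r=-2\int_0^1(\rho K^2s)(xr)\,dx .$$

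After these substitutions, $y'$, $K'$ and $\rho''$ are bounded, locally Lipschitz functionals of $(y,K,\rho)$ in the supremum norm. Integrate from the data $y=K=1$, $\rho=q$, $\rho'=c$. The resulting map is a contraction, both on continuous functions on a short interval and on holomorphic functions on a small disc. This is uniform for $c$ in compact sets. Existence, uniqueness, analyticity and continuous dependence on $c$ follow.

It remains to recover the last two equations of (14). They are equivalent to the vanishing of

$$r^2(H'\cos\theta+H\theta'\sin\theta)+q\qquad\text{and}\qquad r^2(H\theta'\cos\theta-H'\sin\theta)-(1-K^2).$$

Both expressions have zero derivative, by (15) and the equation for $K$, and both tend to zero as $r\to0$. So they vanish identically.

Matching powers of $r$ gives

$$\theta=r-qr^2+\big(q^2-\tfrac2{15}-\tfrac15c\big)r^3+O(r^4),\qquad \ln K=-qr+\tfrac12(q^2-c)r^2+O(r^3),$$

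and eliminating $r$ gives (16).

When $q=0$, uniqueness shows that $y$ and $K$ are even in $r$ and that $\rho$ is odd. Then $H$, $\cos\theta$, $(\sin\theta)/r$ and $(1-K)/r^2$ are analytic functions of $r^2$, and the fields (13) are smooth at the origin.
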